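\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Frames from irreducible solvable actions\\ without the orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=P\rtimes M$ be a completely solvable Lie group, and let $\pi_\lambda$ be an irreducible representation of $G$ induced from a character of $P$. Oussa constructed explicit tight frames for $L^2(M)$, as well as frames with smooth compactly supported windows, by sampling orbits of $\pi_\lambda$. We give a short proof of both of his theorems, with the same windows, sampling sets and frame bounds. The only representation theory needed is Schur's lemma. Both theorems, and the later refinement to smooth Parseval frames, are read off from one Parseval identity and one periodization formula.
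\end{abstract}

\section{Introduction and preliminaries}

Let $\pi$ be a unitary representation of a locally compact group $G$ on a Hilbert space $\mathcal H$. For a vector $\f$ and a discrete subset $\Gamma\subset G$, the system $\mathcal S(\f,\Gamma)=(\pi(\kappa)\f)_{\kappa\in\Gamma}$ is a \textbf{frame} with bounds $0<A\le B<\infty$ when
\[
A\|\h\|^2\le\sum_{\kappa\in\Gamma}|\langle\h,\pi(\kappa)\f\rangle|^2\le B\|\h\|^2\qquad(\h\in\mathcal H).
\]
It is \textbf{tight} when $A=B$, and \textbf{Parseval} when $A=B=1$.

For integrable irreducible representations, such frames are supplied by coorbit theory \cite{FeiGro}. Oussa \cite{O1} dispensed with integrability for a class of induced representations of completely solvable groups. In \cite{O2} he treated a larger class of Lie groups, assuming that a certain coadjoint map is an immersion, and obtained smooth Parseval frames in the exponential case. Orthonormal bases for a class of nilpotent groups are constructed in \cite{GR}. The recent paper \cite{O3} covers all infinite-dimensional irreducible representations of exponential groups, but in general it yields neither exactly tight frames nor compactly supported windows.

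Our purpose is to give a simpler proof of the two main theorems of \cite{O1}. The construction is Oussa's. Its principle, local Fourier series moved around by translations, goes back to Daubechies, Grossmann and Meyer \cite{DGM}. The proof is simplified in three places.

\begin{itemize}
\item The immersion property is a hypothesis in \cite{O2}. In \cite{O1} it is derived from Puk\'anszky's criterion, results on polarizations, freeness of the coadjoint action and the equivariant rank theorem. We get it directly from Schur's lemma (Lemma \ref{schur}), by an infinitesimal version of the easy half of Mackey's irreducibility criterion; see \cite[Chapter 6]{Fol} for that theory.

\item One periodization formula (Lemma \ref{period}) supplies all of the geometry: the tiling for tight frames, the covering and bounded overlap for smooth frames, and the partition of unity for smooth Parseval frames. It is a weighted form of the tiling results in \cite[Proposition 5.10]{FuGro} and \cite{O1}. It also produces the sampling set for a smooth window, whose existence is only asserted in \cite{O1}.

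\item The two frame computations of \cite{O1} become a single application of Parseval's identity (Lemma \ref{identity}). We need no formula for the Haar density, no Campbell--Baker--Hausdorff series, no integrability lemmas and no approximation by continuous functions.
\end{itemize}

No result of \cite{O1,O2,O3} is used.

\subsection{Notation}

The indicator function of a set $E$ is $\one_E$, the neutral element of a group is $1$, and the inverse transpose of a matrix $\mathcal L$ is $\mathcal L^{-T}$. Inner products are linear in the first variable.

\subsection{Completely solvable Lie groups}

A connected, simply connected solvable Lie group is \textbf{completely solvable} if all the operators $\ad Z$ on its Lie algebra have real spectrum. We work throughout under the hypothesis of \cite{O1}.

\begin{condition}\label{cond}
The group $G=P\rtimes M$ is completely solvable, $P=\exp\mathfrak p$ and $M=\exp\mathfrak m$ are closed subgroups, and $n=\dim M\ge1$. The functional $\lambda\in\mathfrak p^*$ defines a character $\chi_\lambda(\exp X)=e^{2\pi i\langle\lambda,X\rangle}$ of $P$, and $\pi_\lambda=\mathrm{ind}_P^G(\chi_\lambda)$ is irreducible.
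\end{condition}

Fix a left Haar measure $\mu$ on $M$, and define $\theta:M\to\mathfrak p^*$ by $\theta(m)=\lambda\circ\Ad(m^{-1})|_{\mathfrak p}$. The representation acts on $L^2(M)=L^2(M,\mu)$ by
\begin{equation}\label{rep}
[\pi_\lambda(\exp X)\h](m)=e^{2\pi i\langle\theta(m),X\rangle}\h(m),\qquad
[\pi_\lambda(y)\h](m)=\h(y^{-1}m)
\end{equation}
for $X\in\mathfrak p$ and $y\in M$. Fix also a \textbf{strong Malcev basis} $A_1,\dots,A_n$ of $\mathfrak m$, that is, a basis whose initial segments span ideals of $\mathfrak m$, and put
\[
\e(a)=\exp(a_1A_1)\cdots\exp(a_nA_n)\qquad(a\in\R^n).
\]
Besides calculus and Fourier series, we use the following textbook facts.
\begin{itemize}
\item The exponential maps of $P$ and $M$, and the map $\e:\R^n\to M$, are diffeomorphisms. For $0\le j\le n$, the set $M_j=\e(\R^j\times\{0\})$ is a normal subgroup of $M$. See \cite[Section 3.18]{Var} and \cite[Chapter 1]{LL}.
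\item (Schur's lemma) A bounded operator that commutes with an irreducible unitary representation is scalar \cite[Section 3.1]{Fol}.
\end{itemize}

\subsection{Wavelets and Gabor systems}

Two familiar cases have $M=\exp(\R A_1)\cong\R$. For the $ax+b$ group, with $[A_1,X_1]=X_1$ and $\lambda=X_1^*$, the element $\exp(xX_1)$ multiplies $\h(a)$ by $e^{2\pi ixe^{-a}}$. This gives wavelets in a logarithmic frequency variable. For the Heisenberg group, with $[A_1,X_2]=X_1$ and $\lambda=X_1^*$, the element $\exp(xX_2)$ multiplies $\h(a)$ by $e^{-2\pi ixa}$. This gives Gabor systems. Further examples, including shearlet groups, are listed in \cite{O1}.

\subsection{Overview of the main results}

For $\delta>0$ put
\[
\Omega_\delta=\e\bigl([-\tfrac\delta2,\tfrac\delta2)^n\bigr),\qquad\Gamma_M^\delta=\e(\delta\Z^n).
\]

\subsubsection{Construction of tight frames}

The procedure of \cite{O1} has four steps.
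\begin{enumerate}
\item From a given basis of $\mathfrak p$ select $n$ vectors $X_{j_1},\dots,X_{j_n}$, and put
\[
\Phi(m)=\bigl(\langle\theta(m),X_{j_i}\rangle\bigr)_{i=1}^n\in\R^n,\qquad\beta=\Phi\circ\e.
\]
Make the selection so that $\beta$ maps an open neighborhood $\mathcal O$ of $0$ diffeomorphically onto an open set.

\item Choose $\epsilon>0$ with $[-\frac\epsilon2,\frac\epsilon2]^n\subset\mathcal O$.

\item Call $\mathcal L\in\mathrm{GL}_n(\R)$ \textbf{adapted} to a set $E\subset\Omega_\epsilon$ if the translates of $\Phi(E)$ by $\mathcal L^{-T}\Z^n$ are pairwise disjoint. Choose $\mathcal L$ adapted to $\Omega_\epsilon$, and put
\[
p_x=\exp(x_1X_{j_1}+\dots+x_nX_{j_n}),\qquad\Gamma_P=\{p_x:x\in\mathcal L\Z^n\}.
\]

\item Write $d\mu(\e(a))=\rho(a)\,da$, and let $\Theta$ be the absolute Jacobian determinant of $(\beta|_{\mathcal O})^{-1}$. Define $W$ on $\e(\mathcal O)$ by
\[
W(\e(a))=\rho(a)\,\Theta(\beta(a)).
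\]
\end{enumerate}
Haar measure comes from a smooth nowhere vanishing volume form, so $W$ is smooth and positive. By Step 2, both $W$ and $1/W$ are bounded on $\Omega_\epsilon$. The product of a power of $W$ with a function vanishing off $\Omega_\epsilon$ is extended by zero to $M$.

\begin{theorem}[{\cite[Theorem 2]{O1}}]\label{main}
Under Condition \ref{cond}, the choices in Steps 1--3 can be made. For any such choices, the set $\Gamma=(\Gamma_M^\epsilon)^{-1}\Gamma_P$ is discrete, the function $\f=W^{-1/2}\one_{\Omega_\epsilon}$ lies in $L^2(M)$, and $\mathcal S(\f,\Gamma)$ is a tight frame for $L^2(M)$ with bound $|\det\mathcal L|^{-1}$. Thus $\mathcal S(|\det\mathcal L|^{1/2}\f,\Gamma)$ is a Parseval frame.
\end{theorem}

This $\Gamma$ is exactly the set constructed in \cite{O1}. It need not be a subgroup, although that word occurs in the abstract of the preprint.

\subsubsection{Construction of smooth frames with compact support}

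For a function $\f$ vanishing off $\Omega_\epsilon$ and a discrete (hence countable) set $\Delta\subset M$, put
\begin{equation}\label{sigma}
\sigma_{\f,\Delta}(m)=|\det\mathcal L|^{-1}\sum_{\gamma\in\Delta}\bigl(W|\f|^2\bigr)(\gamma m)\in[0,\infty].
\end{equation}
In the notation of \cite{O1}, $W=\Psi\circ\Phi$ and $\sigma_{\s,\Delta}(m)=\sum_\gamma|\Upsilon(\gamma m)|^2$.

\begin{theorem}[{\cite[Theorem 3]{O1}}]\label{smooth}
Let $0\ne\s\in C_c^\infty(M)$ be supported in the interior of $\Omega_\epsilon$. In Step 3, require only that $\mathcal L$ be adapted to $\supp\s$. Then there is a discrete set $\Delta\subset M$ such that
\[
A=\inf_M\sigma_{\s,\Delta}>0\qquad\text{and}\qquad B=\sup_M\sigma_{\s,\Delta}<\infty.
\]
For every such $\Delta$, the set $\Delta^{-1}\Gamma_P$ is discrete and $\mathcal S(\s,\Delta^{-1}\Gamma_P)$ is a frame for $L^2(M)$ with optimal bounds $A$ and $B$.
\end{theorem}

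\section{A toy example}

The test case of \cite{O1} shows the mechanism. Let $\mathfrak p=\R X_1+\R X_2$ be abelian, and let $[A_1,X_1]=X_1$, $[A_1,X_2]=X_1+X_2$ and $\lambda=X_1^*$. Identify $(M,\mu)$ with $(\R,da)$. Selecting $X_2$ gives $\beta(a)=-ae^{-a}$, so we may take $\mathcal O=(-\infty,1)$ and $\epsilon=1$. Here $1/W=|\beta'|$, and therefore
\[
\f(a)=\sqrt{(1-a)e^{-a}}\;\one_{[-1/2,1/2)}(a).
\]
The interval $I=\beta([-\frac12,\frac12))$ has length $\ell=\cosh\frac12$. The map $u\mapsto(u\circ\beta)\f$ is unitary from $L^2(I)$ onto $L^2([-\frac12,\frac12))$, and it sends $e^{2\pi ix\xi}$ to $\pi_\lambda(\exp xX_2)\f$. For $x\in\ell^{-1}\Z$ these exponentials form a tight frame with bound $\ell$, hence so do their images. The integer translates of the images then form a tight frame for $L^2(\R)$ with the same bound.

\section{Intermediate results}

Irreducibility is used only in the first lemma.

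\begin{lemma}\label{schur}
The differential of $\theta$ at the neutral element is injective.
\end{lemma}

\begin{proof}
The differential sends $Y\in\mathfrak m$ to $-\lambda\circ\ad Y|_{\mathfrak p}$. Suppose that this vanishes, and put $y=\exp Y$. Since $\mathfrak p$ is an ideal, $\lambda\circ\Ad(y^{-1})=\lambda\circ e^{-\ad Y}=\lambda$ on $\mathfrak p$, and so $\theta(my)=\theta(m)$ for all $m\in M$. The bounded operator $[R\h](m)=\h(my)$ therefore commutes with both families of operators in \eqref{rep}. By Schur's lemma, $R$ is scalar. If $y\ne1$, a small compact neighborhood $U$ of $1$ is disjoint from $Uy^{-1}$, and then $R\one_U=\one_{Uy^{-1}}$ is not a multiple of $\one_U$. Hence $y=1$ and $Y=0$.
\end{proof}

For a function $\varphi$ on $\R$, define $\varphi^\otimes$ on $M$ by $\varphi^\otimes(\e(a))=\varphi(a_1)\cdots\varphi(a_n)$.

\begin{lemma}\label{period}
Let $\varphi\ge0$ satisfy $\sum_{k\in\delta\Z}\varphi(t+k)=C$ for all $t\in\R$. Then
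\[
\sum_{\gamma\in\Gamma_M^\delta}\varphi^\otimes(\gamma m)=C^n\qquad(m\in M).
\]
In particular, for every positive integer $N$,
\begin{equation}\label{count}
\sum_{\gamma\in\Gamma_M^\delta}\one_{\Omega_{N\delta}}(\gamma m)=N^n\qquad(m\in M).
\end{equation}
\end{lemma}

\begin{proof}
Write $\e(a)=m'\exp(a_jA_j)\cdots\exp(a_nA_n)$ with $m'\in M_{j-1}$. By normality, $\exp(tA_j)m'=m''\exp(tA_j)$ with $m''\in M_{j-1}$. Thus left multiplication by $\exp(tA_j)$ adds $t$ to the $j$th coordinate and leaves the later coordinates unchanged. Applying the factors of $\e(k)$ to $m$ one at a time, we find that the $j$th coordinate of $\e(k)m$ is $k_j+c_j$, where $c_j$ depends only on $m$ and $k_{j+1},\dots,k_n$. The sum in question is therefore
\[
\sum_{k_n\in\delta\Z}\varphi(k_n+c_n)\cdots\sum_{k_2\in\delta\Z}\varphi(k_2+c_2)\sum_{k_1\in\delta\Z}\varphi(k_1+c_1).
\]
Evaluated from the inside out, each sum contributes a factor $C$. For \eqref{count}, take $\varphi=\one_{[-N\delta/2,N\delta/2)}$.
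\end{proof}

\begin{lemma}\label{identity}
Fix choices as in Steps 1 and 2. Let $\f$ be a bounded Borel function vanishing off a Borel set $E\subset\Omega_\epsilon$, let $\mathcal L$ be adapted to $E$, and let $\Delta\subset M$ be discrete. Then $\Delta^{-1}\Gamma_P$ is discrete, and
\begin{equation}\label{key}
\sum_{\kappa\in\Delta^{-1}\Gamma_P}|\langle\h,\pi_\lambda(\kappa)\f\rangle|^2=\int_M|\h|^2\,\sigma_{\f,\Delta}\,d\mu\qquad(\h\in L^2(M)).
\end{equation}
\end{lemma}

\begin{proof}
The map $(y,X)\mapsto y^{-1}\exp X$ is a homeomorphism from $M\times\mathfrak p$ onto $G$. So the points $\gamma^{-1}p_x$, for $\gamma\in\Delta$ and $x\in\mathcal L\Z^n$, are distinct and form a discrete set.

By the definition of $W$, the substitution $\xi=\Phi(m)$ on $\e(\mathcal O)$ gives $d\mu(m)=W(m)\,d\xi$. Define $H$ on $\Phi(E)$ by $H(\Phi(m))=(\h\overline{\f}W)(m)$ for $m\in E$. Then
\[
\int_{\Phi(E)}|H|^2\,d\xi=\int_M|\h|^2\,W|\f|^2\,d\mu<\infty,\qquad
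\langle\h,\pi_\lambda(p_x)\f\rangle=\int_{\Phi(E)}H(\xi)e^{-2\pi ix\cdot\xi}\,d\xi.
\]
The set $\Phi(E)$ injects into the torus $\R^n/\mathcal L^{-T}\Z^n$. This torus has volume $|\det\mathcal L|^{-1}$, and its characters are the functions $e^{2\pi ix\cdot\xi}$ with $x\in\mathcal L\Z^n$. Parseval's identity for $H$, extended by zero to the torus, reads
\[
\sum_{x\in\mathcal L\Z^n}|\langle\h,\pi_\lambda(p_x)\f\rangle|^2=|\det\mathcal L|^{-1}\int_M|\h|^2\,W|\f|^2\,d\mu.
\]
Replacing $\h$ by $\pi_\lambda(\gamma)\h$ and using the left invariance of $\mu$, we obtain
\[
\sum_{x\in\mathcal L\Z^n}|\langle\h,\pi_\lambda(\gamma^{-1}p_x)\f\rangle|^2=|\det\mathcal L|^{-1}\int_M|\h(m)|^2\,\bigl(W|\f|^2\bigr)(\gamma m)\,d\mu(m).
\]
Summing over $\gamma\in\Delta$ gives \eqref{key}, since all terms are nonnegative.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{main}}

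By Lemma \ref{schur}, the Jacobian matrix of $\theta\circ\e$ at $0$ has $n$ linearly independent rows. Let $j_1,\dots,j_n$ index any such rows. The inverse function theorem provides $\mathcal O$, and hence $\epsilon$. The set $\Phi(\Omega_\epsilon)$ is bounded, so $\mathcal L=t^{-1}\mathrm{Id}$ is adapted to $\Omega_\epsilon$ whenever $t>\operatorname{diam}\Phi(\Omega_\epsilon)$.

Now fix any choices as in Steps 1--3. The function $\f=W^{-1/2}\one_{\Omega_\epsilon}$ is bounded and compactly supported, so it lies in $L^2(M)$. Since $W|\f|^2=\one_{\Omega_\epsilon}$, formula \eqref{count} with $N=1$ shows that $\sigma_{\f,\Gamma_M^\epsilon}$ is the constant $|\det\mathcal L|^{-1}$. Lemma \ref{identity} completes the proof.\qed

\subsection{Proof of Theorem \ref{smooth}}

Pick $m_0$ with $\s(m_0)\ne0$. The nonnegative function $v(m)=|\det\mathcal L|^{-1}(W|\s|^2)(m_0m)$ is continuous, compactly supported and positive at $1$. Hence
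\[
c\,\one_{\Omega_\delta}\le v\le C\,\one_{\Omega_{N\delta}}
\]
for some $c,C,\delta>0$ and some positive integer $N$. For $\Delta=m_0\Gamma_M^\delta$ we have $\sigma_{\s,\Delta}(m)=\sum_{\gamma\in\Gamma_M^\delta}v(\gamma m)$, which lies between $c$ and $CN^n$ by \eqref{count}.

Next, let $\Delta$ be any discrete set with $0<A\le B<\infty$. By Lemma \ref{identity} with $E=\supp\s$, the set $\Delta^{-1}\Gamma_P$ is discrete and gives a frame with bounds $A$ and $B$.

For optimality, note that $\Delta$ has no accumulation point $y\in M$, since otherwise the series \eqref{sigma} for $\sigma_{\s,\Delta}(y^{-1}m_0)$ would diverge. On a compact set $K$, only the finitely many $\gamma\in\Delta\cap(\supp\s)K^{-1}$ contribute to the series, so $\sigma_{\s,\Delta}$ is continuous. In \eqref{key}, take $\h=\mu(U)^{-1/2}\one_U$ and let $U$ shrink to a point $m$ through compact neighborhoods. The right side tends to $\sigma_{\s,\Delta}(m)$. Thus every lower frame bound is at most $A$, and every upper frame bound is at least $B$.\qed

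\subsection{Smooth Parseval frames and a formula for the window}

The same lemmas give the following refinement, which is due to Oussa \cite{O2}.

\begin{corollary}
Under Condition \ref{cond}, there are $\s\in C_c^\infty(M)$ and a discrete set $\Gamma\subset G$ such that $\mathcal S(\s,\Gamma)$ is a Parseval frame for $L^2(M)$.
\end{corollary}

\begin{proof}
Make the choices in Steps 1--3 and put $\delta=\epsilon/2$. Take a real $b\in C_c^\infty((-\delta,\delta))$ that is positive on $[-\frac\delta2,\frac\delta2]$, and set
\[
\psi(t)=b(t)\Bigl(\sum_{k\in\delta\Z}b(t+k)^2\Bigr)^{-1/2},\qquad
\s=|\det\mathcal L|^{1/2}\,W^{-1/2}\,\psi^\otimes.
\]
Lemma \ref{period} with $\varphi=\psi^2$ gives $\sigma_{\s,\Gamma_M^\delta}=1$. By Lemma \ref{identity}, we may take $\Gamma=(\Gamma_M^\delta)^{-1}\Gamma_P$.
\end{proof}

\begin{remark}
The windows can be written down without computing the function $\rho$ or inverting $\beta$. The function $1/W$ is the ratio of the densities $|\Phi^*d\xi|$ and $d\mu$. Evaluate both on the left-invariant vector fields $A_1,\dots,A_n$. The second gives the constant $\rho(0)$, and the first is found by differentiating $\Phi(m\exp tA_k)$ at $t=0$. Hence
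\[
\frac1{W(m)}=\frac1{\rho(0)}\Bigl|\det\bigl(\langle\lambda,[\Ad(m^{-1})X_{j_i},A_k]\rangle\bigr)_{i,k=1}^n\Bigr|\qquad(m\in\e(\mathcal O)).
\]
At $m=1$, this expression for the Jacobian matrix appears in \cite{O2}.
\end{remark}

\end{document}
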